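\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wK}{\widehat K}

\begin{document}

\centerline{\bf THE HARTOGS RADIUS FOR COMPLEX HOMOGENEOUS}
\centerline{\bf SPACES AND THE LEVI PROBLEM}

\vskip10pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In \cite{KLY} Kim, Levenberg and Yamaguchi found the obstruction to being
Stein for a smoothly bounded pseudoconvex domain $D\Subset M$ in a complex
homogeneous space $M=G/H$. Their main theorem is stated there as Theorem 6.3
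for connected $H$ and as Theorem 6.4 for non-connected $H$. In outline it reads
as follows.

\begin{theorem}
If $D$ is not Stein, then $D$ is foliated by relatively compact translates of a
positive-dimensional orbit $\sigma$ of a connected complex Lie subgroup
$\Sigma$ of $G$. Each parabolic analytic set which is relatively compact in $D$
lies in a leaf. If $\sigma$ is closed, then $D$ is a bundle with fiber $\sigma$
over a smoothly bounded Stein domain.
\end{theorem}

Their proof rests on a second variation formula for Robin constants. The
simplest proof known to us is that of Gilligan, Miebach and Oeljeklaus
\cite[sections 3 and 4]{GMO}, which also covers domains spread over $M$, a case
not treated here. (Sibony \cite{Si} obtains the foliation by means of Levi
currents.) The proof in \cite{GMO} quotes two theorems of Hirschowitz: $D$ has a
continuous plurisubharmonic exhaustion \cite{H1}, and $D$ is Stein unless it
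contains a relatively compact, non-constant integral curve \cite{H2}. Behind
the second theorem is a propagation argument. Translates of plurisubharmonic
functions are glued to the exhaustion in order to carry a degenerate direction
step by step along a flow. In \cite{GMO} the same argument and the
Campbell--Baker--Hausdorff formula show that the degenerate directions form a
Lie algebra, and Hirschowitz's theorem is then applied again to the leaf space.

We give a shorter proof, which quotes neither theorem of Hirschowitz and needs
no propagation. It uses one function, defined for $z\in D$ and $Y$ in the Lie
algebra of $G$:
\begin{equation}\label{R}
R(z,Y):=\sup\{r>0:\ \exp(tY)z\in D\ \text{ for }|t|<r\}\in(0,+\infty].
\end{equation}
This is a Hartogs radius, so $-\log R$ is plurisubharmonic. With it we do the
following:
\begin{enumerate}
\item Define $\Sigma$ directly as a group of symmetries, and obtain an
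exhaustion which is constant on the leaves by its definition (sections 2 and 3).
\item Prove that $D$ is Stein when the leaves are points (section 4).
\item Deduce the theorem in full (Theorems \ref{main1} and \ref{main2}), by one
argument for connected and non-connected $H$ (section 5).
\end{enumerate}

The simplification lies in the second item. Along an orbit of $Y$, the function
$R(\cdot,Y)$ is the Euclidean distance to the complement of an open set in
$\C$, and such a distance is nowhere locally constant unless it is infinite.
Thus $1/R(\cdot,Y)$ is a plurisubharmonic function on all of $D$ which already
detects the direction $Y$, however far away the orbit leaves $D$.

We have not found this use of $R$ (Lemma \ref{rigid}) in the literature. Other
ingredients are borrowed. The construction in section 3 is that of
\cite[Th\'eor\`eme 2.1]{H1}, and the passage from first derivatives to strict
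plurisubharmonicity in Theorem \ref{stein} follows \cite[Proposition 1.5]{H2};
for the contents of these two papers we rely on the accounts in \cite{GMO},
\cite{Mi} and \cite{IMS}. The sets $\Omega$, $H'$ and $\Sigma H'$ below come from
\cite{KLY} and appear also in \cite{GMO}. Beyond basic Lie theory and the
elementary properties of plurisubharmonic functions, we quote only the
classical facts (A) and (B) stated in sections 3 and 4.

\section{The Hartogs radius.}

Let $G$ be a connected complex Lie group, with identity $e$ and Lie algebra
$\g$, acting holomorphically and transitively on a complex manifold $M$. The
action need not be effective. Let $D\Subset M$ be a pseudoconvex domain with
$C^\infty$ boundary; relative compactness is a standing hypothesis, as it is in
\cite[section 6]{KLY}. Fix $z_0\in D$, with isotropy group $H$ and isotropy
algebra $\h$. The map $p:G\to M$, $p(g)=gz_0$, is a holomorphic fiber bundle
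with fiber $H$.

Let $\Omega$ be the component of $p^{-1}(D)$ containing $e$, and put
$H':=H\cap\Omega$. These sets are called $D'(z_0)$ and ${\cal H}'(z_0)$ in
\cite{KLY}. Define
$$
S:=\{s\in G:\ \Omega s=\Omega\},\qquad
\s:=\{X\in\g:\ \exp tX\in S\ \text{ for all }t\in\C\}.
$$

\begin{proposition}\label{group}${}$
\begin{enumerate}
\item $S$ is a closed subgroup of $G$ contained in $\Omega$, and $\s$ is a
complex Lie subalgebra of $\g$ which is invariant under $\Ad S$.
\item $p(\Omega)=D$. For $h\in H$ the conditions $h\in H'$, $h\in S$ and
$\Omega h\cap\Omega\ne\emptyset$ are equivalent. In particular $H'=H\cap S$ is an
open subgroup of $H$, and $\h\subset\s$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof}. An element $s$ lies in $S$ exactly when right
multiplication by $s$ and by $s^{-1}$ both map the closed set
$G\setminus\Omega$ into itself. So $S$ is a closed subgroup, hence a real Lie
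subgroup, and $S=eS\subset\Omega$. If $\mathfrak t$ is its Lie algebra, then
$\s=\mathfrak t\cap i\mathfrak t$, which gives 1.

Paths in $D$ lift to $G$, so $p(\Omega)=D$. For $h\in H$ the set $\Omega h$ is
the component of $p^{-1}(D)$ containing $h$. This gives the equivalences in 2.
\hfill$\Box$

\smallskip
Let $\Sigma\subset S$ be the connected complex Lie subgroup with Lie algebra
$\s$. It is normalized by $H'$ and contains the identity component of $H$.
Therefore
$$
L:=\Sigma H'\subset S
$$
is a complex Lie subgroup of $G$ with identity component $\Sigma$ and at most
countably many components, and $L\cap H=H'$. The orbit
\begin{equation}\label{sigma}
\sigma:=\Sigma z_0=Lz_0\approx L/H'
\end{equation}
is a connected, injectively immersed complex submanifold of $D$ of dimension
$m_1:=\dim\s-\dim\h$.

Discs are connected, so for $g\in\Omega$ the radius $R(gz_0,Y)$ in (\ref{R}) is
the largest $r$ such that $\exp(tY)g\in\Omega$ for $|t|<r$. Consequently
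\begin{equation}\label{inv}
R(gsz_0,Y)=R(gz_0,Y),\qquad g\in\Omega,\ s\in S,\ Y\in\g.
\end{equation}

\section{Plurisubharmonicity of $-\log R$.}

We allow plurisubharmonic functions to be identically $-\infty$. An open set is
pseudoconvex in the following statement if it has a continuous plurisubharmonic
exhaustion.

\smallskip
\noindent{\bf (A)} (Hartogs, Levi, Oka; see \cite[section 2.6]{Ho}.) {\it A
domain with $C^2$ boundary satisfying the Levi condition is locally
pseudoconvex. A locally pseudoconvex open set $W\subset\C^N\times\C$ is
pseudoconvex, and
$$
x\mapsto-\log\sup\{r>0:\ (x,t)\in W\ \text{ for }|t|<r\}
$$
is plurisubharmonic on $\{x:(x,0)\in W\}$.}

\smallskip
\noindent The last assertion is \cite[Theorem 2.6.7]{Ho} for the norms
$\max(k|x|,|t|)$, in the limit $k\to\infty$.

\begin{lemma}\label{psh}
$-\log R$ is plurisubharmonic on $D\times\g$.
\end{lemma}

\noindent{\bf Proof}. Let $U\Subset D$ be a small coordinate ball and put
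$$
W:=\{(z,Y,t)\in U\times\g\times\C:\ \exp(tY)z\in D\}.
$$
Locally, $W$ is the intersection of a convex set with the inverse image of a
pseudoconvex open set under a holomorphic map. So $W$ is locally pseudoconvex,
and (A) applies. \hfill$\Box$

\smallskip
Fix a Hermitian norm on $\g$ for which $\exp$ is biholomorphic on $\{|Y|<2\}$,
and set
$$
\varphi(z):=\max\Bigl\{1,\ \max_{|Y|\le1}\frac1{R(z,Y)}\Bigr\},\qquad z\in D.
$$

\begin{theorem}\label{exh}
$\varphi$ is a continuous plurisubharmonic exhaustion function for $D$. For
each $g\in\Omega$ it is constant on $g\sigma$; hence $g\sigma\Subset D$.
\end{theorem}

\noindent{\bf Proof}. By Lemma \ref{psh}, $1/R$ is plurisubharmonic. Its maximum
over a compact set of $Y$'s is upper semicontinuous, so $\varphi$ is
plurisubharmonic.

Define a continuous function $\nu$ on $G$ by $\nu(\exp Y)=|Y|$ for $|Y|<1$, and
$\nu=1$ elsewhere. For $g\in\Omega$,
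$$
\frac1{\varphi(gz_0)}=\inf\bigl(\{1\}\cup\{\nu(bg^{-1}):\ b\in G,\ bz_0\notin D\}\bigr).
$$
An infimum of continuous functions is upper semicontinuous, so $\varphi$ is also
lower semicontinuous. The same formula holds for every $g\in p^{-1}(D)$. If
$z_k\in D$ tends to $bz_0\in\partial D$, we can write $z_k=g_kz_0$ with
$g_k\to b$, and then $1/\varphi(z_k)\le\nu(bg_k^{-1})\to0$. As $\overline D$ is
compact, $\varphi$ is an exhaustion. It is constant on $g\sigma$ by
(\ref{inv}). \hfill$\Box$

\section{Rigidity.}

For $g\in\Omega$ and $X\in\g$, let $v(g,X)$ be the tangent vector at $t=0$ of
the curve $t\mapsto g\exp(tX)z_0$. Every tangent vector at $gz_0$ has this form.
It vanishes exactly when $X\in\h$.

\begin{lemma}[Rigidity]\label{rigid}
Let $C\subset D$ be compact, let $g\in\Omega$ with $gz_0\in C$, and let
$X\in\g$. If $\partial f(v(g,X))=0$ for every $C^\infty$ plurisubharmonic
function $f$ defined near $C$, then $X\in\s$.
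\end{lemma}

\noindent{\bf Proof}. We assume $X\notin\s$ and construct $f$ with
$\partial f(v(g,X))\ne0$. Fix an open neighborhood $V\Subset G$ of $e$ with
$\overline VC\subset D$.

\smallskip
{\it $1^{st}$ step. There is $a\in Vg\cap\Omega$ such that the curve
$\gamma(t):=a\exp(tX)z_0$ leaves $D$.}

\smallskip
Since $a\exp(tX)=\exp(t\Ad_aX)\,a$, we must find $a$ with
$R(az_0,\Ad_aX)<\infty$. By Lemma \ref{psh} the function
$a\mapsto-\log R(az_0,\Ad_aX)$ is plurisubharmonic on the connected set
$\Omega$. If it were $-\infty$ on the open set $Vg\cap\Omega$, it would be
$-\infty$ everywhere. Then $\Omega\exp tX\subset\Omega$ for all $t\in\C$, that
is, $X\in\s$.

\smallskip
Choose a disc $\Delta$ centered at $0$ with $a\exp(tX)\in Vg$ for $t\in\Delta$.
Then $\gamma(\Delta)\subset VC$.

\smallskip
{\it $2^{nd}$ step. There is a $C^\infty$ plurisubharmonic function near
$\overline VC$ which is not constant on $\gamma(\Delta)$.}

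\smallskip
Put $Y:=\Ad_aX$ and $u:=1/R(\cdot,Y)$, a nonnegative plurisubharmonic function
on $D$. Because $\exp(\tau Y)\gamma(t)=\gamma(t+\tau)$, we have
$$
u(\gamma(t))=\frac1{\operatorname{dist}(t,E)}\quad(t\in\Delta),\qquad
E:=\{\tau\in\C:\ \gamma(\tau)\notin D\}.
$$
The set $E$ is closed and non-empty. The distance to $E$ decreases strictly
along the segment from $0$ to a nearest point of $E$, so $u$ is not constant on
$\gamma(\Delta)$.

We now regularize in the usual way. Let $\chi\ge0$ be a smooth radial function
on $\g$ with compact support and integral $1$. For small $\varepsilon>0$,
$$
u_\varepsilon(z):=\int_\g u\bigl(\exp(\varepsilon Z)z\bigr)\chi(Z)\,dZ
$$
is defined and plurisubharmonic near $\overline VC$. It is smooth, since
$u_\varepsilon(xz_0)=\int_Gu(yz_0)\chi_\varepsilon(yx^{-1})\,dy$, where $dy$ is
right Haar measure and $\chi_\varepsilon\in C_0^\infty(G)$. Also
$u_\varepsilon\to u$ pointwise, since $Z\mapsto u(\exp(Z)z)$ is plurisubharmonic
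near $0$. So for small $\varepsilon$ the function $u_\varepsilon$ is not
constant on $\gamma(\Delta)$.

\smallskip
{\it $3^{rd}$ step. A translate of $u_\varepsilon$ is the required function.}

\smallskip
The real function $u_\varepsilon\circ\gamma$ has nonzero $\partial/\partial t$
derivative at some $t_0\in\Delta$. Write $a\exp(t_0X)=bg$ with $b\in V$. Then
$f(z):=u_\varepsilon(bz)$ is smooth and plurisubharmonic near $C$, and
$f(g\exp(tX)z_0)=u_\varepsilon(\gamma(t_0+t))$ for small $t$. Hence
$\partial f(v(g,X))\ne0$. \hfill$\Box$

\begin{corollary}\label{same}
$X\in\s$ if and only if $\{\exp(tX)z_0:t\in\C\}\Subset D$.
\end{corollary}

\noindent{\bf Proof}. For $X\in\s$ the curve lies in $\sigma\Subset D$.
Conversely, let $C\subset D$ be the compact closure of the curve. Bounded
subharmonic functions on $\C$ are constant, so Lemma \ref{rigid} applies with
$g=e$. \hfill$\Box$

\begin{remark}{\rm
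In \cite[section 6]{KLY} the algebra $\mathfrak X_{z_0}$ is defined by any one of
four equivalent conditions, labeled $o.$ to $iii.$ Condition $ii.$ is the one in
Corollary \ref{same}, and condition $iii.$ says that $\Omega\exp(-tX)=\Omega$ for
all $t$. Thus $\s$, $\Sigma$ and $\sigma$ are exactly the objects
$\mathfrak X_{z_0}$, $\Sigma_{z_0}$ and $\sigma_{z_0}$ of that paper.}
\end{remark}

A continuous function is strictly plurisubharmonic if it is locally the sum of a
plurisubharmonic function and a smooth strictly plurisubharmonic one. The
maximum of finitely many such functions is again one. We use the solution of the
Levi problem in the following form.

\smallskip
\noindent{\bf (B)} (Grauert, Narasimhan; see \cite{Na} or \cite[Theorem 1]{AN}.)
{\it A complex manifold with a continuous strictly plurisubharmonic exhaustion
function is Stein.}

\begin{theorem}\label{stein}
$D$ is Stein if and only if $\s=\h$.
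\end{theorem}

\noindent{\bf Proof}. If $X\in\s\setminus\h$, then $\exp(tX)z_0$ is a
non-constant entire curve with compact closure in $D$. Holomorphic functions on
$D$ are constant on it, so $D$ is not Stein.

Suppose $\s=\h$, and let $C\subset D$ be compact. For each nonzero tangent vector
$v$ at a point of $C$, Lemma \ref{rigid} gives a smooth plurisubharmonic $f$ near
$C$ with $\partial f(v)\ne0$. The Levi form of $e^f$ is nonnegative, and its
value at $v$ is at least $e^f|\partial f(v)|^2>0$. The unit vectors over $C$ form
a compact set, so a finite sum of such functions $e^f$ is strictly
plurisubharmonic near $C$.

It remains to patch. For $j=1,2,\ldots$ take $u_j$ smooth and strictly
plurisubharmonic near $\{\varphi\le j+2\}$, scaled so that $|u_j|<1/4$ on that
set. Put
$$
\Phi_j:=2j\varphi-j^2+u_j=\varphi^2-(\varphi-j)^2+u_j,\qquad
\Phi(z):=\max_{j:\ |\varphi(z)-j|<2}\Phi_j(z).
$$
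The integer nearest to $\varphi(z)$ gives $\Phi_j(z)>\varphi(z)^2-1/2$, whereas
$|\varphi(z)-j|\ge1$ gives $\Phi_j(z)<\varphi(z)^2-3/4$. So near any point $z_1$,
$\Phi$ is the maximum of the finitely many $\Phi_j$ with
$|\varphi(z_1)-j|<3/2$. Thus $\Phi$ is continuous and strictly plurisubharmonic.
It is an exhaustion because $\Phi>\varphi^2-1/2$, and (B) applies.
\hfill$\Box$

\section{Complex homogeneous spaces.}

We recall the terminology of \cite{KLY}. A set $P\subset M$ is a
$\mu$-dimensional non-singular {\it generalized analytic set} if each point of
$P$ has a neighborhood $U$ in which every component of $U\cap P$ is a closed
$\mu$-dimensional complex submanifold. These components make $P$ a complex
manifold. The set is {\it $f$-generalized} if every point of $M$ has such a
neighborhood, and {\it parabolic} if all bounded plurisubharmonic functions on
the manifold $P$ are constant.

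Call a domain $\wK\subset G$ {\it admissible} if
$$
\Omega\subset\wK,\qquad \wK L=\wK,\qquad
\wK h\cap\wK=\emptyset\ \text{ for }h\in H\setminus H'.
$$
By Proposition \ref{group}, $\Omega$ is admissible. For admissible $\wK$ put
$K:=p(\wK)$. Then $p$ induces a biholomorphism $\wK/H'\to K$. Moreover $\wK$ is
the component of $p^{-1}(K)=\wK H$ containing $e$, which is written $K'(z_0)$ in
\cite{KLY}.

\begin{proposition}\label{fol}
Let $\wK$ be admissible.
\begin{enumerate}
\item For $g,g'\in\wK$, the sets $g\sigma$ and $g'\sigma$ coincide if $gL=g'L$
and are disjoint otherwise. They are the leaves of a holomorphic foliation of
$K$.
\item $\sigma$ is a parabolic, irreducible, $m_1$-dimensional non-singular
$f$-generalized analytic set in $M$. Each parabolic non-singular generalized
analytic set $P\Subset D$ lies in $g\sigma$ for some $g\in\Omega$.
\item Suppose that $\sigma$ is closed in $M$ and $\overline D\subset K$. Then $L$
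and $\Sigma$ are closed in $G$, and $\sigma$ is a compact connected submanifold.
The natural map $\pi_0:K\to K_0:=\wK/L$ is a holomorphic fiber bundle with fiber
$\sigma$. The domain $D_0:=\Omega/L\Subset K_0$ is smoothly bounded and Stein,
and $D=\pi_0^{-1}(D_0)$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof}. 1. If $gL=g'L$, then $g\sigma=g'\sigma$ by (\ref{sigma}).
If the two sets meet, then $gs=g's'h$ with $s,s'\in\Sigma$ and $h\in H$. Since
$gs$ and $g's'$ lie in $\wK$, we get $h\in H'$, and so $gL=g'L$.

Choose complex subspaces with $\g=\mathfrak a\oplus\s$ and
$\s=\mathfrak b\oplus\h$. For $g\in\wK$ and small
$(A,B)\in\mathfrak a\times\mathfrak b$, the map
$(A,B)\mapsto g\exp(A)\exp(B)z_0$ is a chart at $gz_0$. The slice
$A=\text{const.}$ is an open piece of the manifold $g\exp(A)\sigma$. So each
$g'\sigma$ meets the chart in a union of at most countably many slices, and
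these slices are the components of the intersection. This proves 1.

\smallskip
2. The charts just constructed cover $D\supset\overline\sigma$, so $\sigma$ is
$f$-generalized. It is irreducible because it is a connected manifold. A bounded
plurisubharmonic function on $\sigma$ is constant on each entire curve
$s\exp(tX)z_0$ with $s\in\Sigma$, $X\in\s$. It is therefore constant, as
$\exp\s$ generates $\Sigma$.

Let $P\Subset D$ be parabolic; in particular $P$ is a connected manifold. Every
smooth plurisubharmonic function near $C:=\overline P$ is constant on $P$. By
Lemma \ref{rigid}, each tangent vector $v(g,X)$ of $P$ has $X\in\s$. So $P$ is
everywhere tangent to the foliation of $D$, and it lies in one leaf.

\smallskip
3. By 1., applied to $\Omega\supset S$, we have $L=S\cap p^{-1}(\sigma)$. So $L$
is closed. As $L$ has countably many components, it is then an embedded Lie
subgroup, and its identity component $\Sigma$ is closed as well.

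The map $G/H'\to G/L$ is a holomorphic fiber bundle with fiber
$L/H'\approx\sigma$. Both $K\approx\wK/H'$ and $D\approx\Omega/H'$ are unions of
its fibers. This gives the bundle $\pi_0$ and the equality
$D=\pi_0^{-1}(D_0)$. The fiber $\sigma$ is compact by Theorem \ref{exh}, and
$D_0\Subset K_0$ because $\pi_0(\overline D)$ is compact.

In local coordinates with $\pi_0(x,y)=x$, the domain $D$ is given by $x\in D_0$.
Restricting a defining function of $D$ to a slice $y=\text{const.}$ shows that
$D_0$ is smoothly bounded and pseudoconvex. We may therefore apply Theorem
\ref{stein} to $D_0\Subset G/L$. The inverse image of $D_0$ in $G$ is the same
set $\Omega$, so $\s$ is unchanged, while the isotropy algebra is now $\s$
itself. Hence $D_0$ is Stein. \hfill$\Box$

\smallskip
We come to the main theorem, beginning with connected isotropy
(\cite[Theorem 6.3]{KLY}).

\begin{theorem}\label{main1}
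Suppose that $H$ is connected and $D$ is not Stein. Then $m_1\ge1$, and the
following hold.
\begin{enumerate}
\item[1-a.] $\sigma$ is a parabolic, irreducible, $m_1$-dimensional non-singular
$f$-generalized analytic set in $M$ through $z_0$, and:
\begin{enumerate}
\item[(o)] $\sigma\Subset D$; the group $\Sigma$ equals
$\{g\in G:g\sigma=\sigma\}$ and is transitive on $\sigma\approx\Sigma/H$;
\item[(i)] the sets $g\sigma$ with $g\in G$ foliate $M$ and are relatively
compact in $M$, while those with $g\in p^{-1}(D)$ foliate $D$ and are relatively
compact in $D$;
\item[(ii)] each parabolic non-singular generalized analytic set which is
relatively compact in $D$ lies in one leaf of $D$.
\end{enumerate}
\item[1-b.] If $\sigma$ is closed in $M$, then:
\begin{enumerate}
\item[(o)] $\sigma$ is a compact connected $m_1$-dimensional complex submanifold
of $D$, and $\Sigma$ is closed in $G$;
\item[(i)] the fibers of $\pi_0:M=G/H\to M_0:=G/\Sigma$ are biholomorphic to
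$\sigma$, and $D=\pi_0^{-1}(D_0)$ for a smoothly bounded Stein domain
$D_0\Subset M_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent{\bf Proof}. Theorem \ref{stein} gives $m_1\ge1$. Since $H$ is connected,
$H=H'\subset\Sigma$. Hence $L=\Sigma$, $\Omega=p^{-1}(D)$, and $G$ is admissible.
Now (\ref{sigma}), Theorem \ref{exh}, and Proposition \ref{fol} for $\wK=\Omega$
and $\wK=G$ give all the assertions. \hfill$\Box$

\smallskip
When $H$ is not connected, $G$ may fail to be admissible, and we thicken
$\Omega$ instead.

\begin{lemma}\label{thick}
If $V$ is a sufficiently small connected open neighborhood of $e$, then
$\wK:=V\Omega$ is admissible and $\overline D\subset K=VD$.
\end{lemma}

\noindent{\bf Proof}. Clearly $\wK$ is a domain containing $\Omega$, and
$\wK L=\wK$. For $z\in\overline D$ the open set $V^{-1}z$ meets $D$, so $z\in K$.

As $\partial D$ is smooth, we can cover $\overline D$ by finitely many connected
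open sets $U_i$ such that $U_i\cap D$ is connected and
$p^{-1}(U_i)\approx U_i\times H$. Take $V$ so small that, for each
$z\in\overline D$, the set $V^{-1}Vz$ lies in some $U_i$.

Suppose $a_1g_1=a_2g_2h$ with $a_j\in V$, $g_j\in\Omega$ and $h\in H$. The
connected set $V^{-1}Vg_1$ contains $g_1$ and $g_2h$. It lies in $U_i\times H_1$
for some $i$ and some component $H_1$ of $H$. Both points project into $D$, so
both lie in the connected subset $(U_i\cap D)\times H_1$ of $p^{-1}(D)$. Thus
$g_2h\in\Omega$, and $h\in H'$ by Proposition \ref{group}. \hfill$\Box$

\smallskip
The second half of the main theorem (\cite[Theorem 6.4]{KLY}) follows.

\begin{theorem}\label{main2}
Let $H$ be arbitrary and suppose that $D$ is not Stein. Then $m_1\ge1$, and the
following hold.
\begin{enumerate}
\item[2-a.] $\sigma$ is a parabolic, irreducible, $m_1$-dimensional non-singular
$f$-generalized analytic set in $M$ through $z_0$, and:
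\begin{enumerate}
\item[(o)] $\sigma\Subset D$; the set $\Sigma H'$ is a Lie subgroup of $G$, equals
$\{g\in\Omega:g\sigma=\sigma\}$, and is transitive on
$\sigma\approx\Sigma H'/H'$;
\item[(i)] for some domain $K$ with $D\Subset K\subset M$, the sets $g\sigma$
with $g\in K'(z_0)$ foliate $K$ and are relatively compact in $K$, while those
with $g\in\Omega$ foliate $D$ and are relatively compact in $D$;
\item[(ii)] each parabolic non-singular generalized analytic set which is
relatively compact in $D$ lies in one leaf of $D$.
\end{enumerate}
\item[2-b.] If $\sigma$ is closed in $M$, then:
\begin{enumerate}
\item[(o)] $\sigma$ is a compact connected $m_1$-dimensional complex submanifold
of $D$, and $\Sigma$ and $\Sigma H'$ are closed in $G$;
\item[(i)] there is a holomorphic map $\pi_0$ from $K$ onto a complex manifold
$K_0$, with all fibers biholomorphic to $\sigma$, such that $D=\pi_0^{-1}(D_0)$
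for a smoothly bounded Stein domain $D_0\Subset K_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent{\bf Proof}. Take $\wK=V\Omega=K'(z_0)$ from Lemma \ref{thick}. For
$a\in V$ and $g\in\Omega$, Theorem \ref{exh} gives $g\sigma\Subset D$ and hence
$ag\sigma\Subset aD\subset K$. The remaining assertions are Theorem \ref{stein},
(\ref{sigma}), and Proposition \ref{fol} for $\Omega$ and for $V\Omega$.
\hfill$\Box$

\begin{remark}{\rm
In the arXiv version of \cite{KLY}, item (o) of 2-b refers back to item (o) of
1-a. We have read this as a misprint for 1-b. Taken literally it would force
$H\subset\Sigma$, which fails in the example in $SL(2,\C)/SL(2,\mathbb Z)$ given
in \cite[section 3]{GMO}. Whenever $H\subset\Sigma$ does hold, the proof of
Theorem \ref{main1} applies unchanged, whether or not $H$ is connected.}
\end{remark}

\end{document}
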